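\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Res}{\mathrm{Res}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title[Beauville's numbers via the Schwarz lemma]{Characterization of Beauville's algebraic numbers via the Schwarz lemma}
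\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Hodge theoretical characterization, due to M. Li and M. Sheng, of Beauville's algebraic numbers. The main step uses only the Schwarz lemma and Stokes' theorem. It replaces both the Simpson correspondence and the arguments in positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Beauville \cite{Be} classified the semistable families of elliptic curves over $\P^1$ having four singular fibers. By his classification, such a family with singular fibers exactly over $0,1,\lambda,\infty$ exists if and only if $\lambda$ is obtained from one of
\begin{equation}\label{list}
-1,\qquad 9,\qquad (1+\sqrt{-3})/2,\qquad (-123-55\sqrt5)/2
\end{equation}
by iterating $\lambda\mapsto1-\lambda$ and $\lambda\mapsto1/\lambda$. Following Li and Sheng \cite{LS}, the seventeen resulting values are called \emph{Beauville's algebraic numbers}.

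Fix $\lambda\in\C-\{0,1\}$ and put $X=\P^1-\{0,1,\lambda,\infty\}$. Uniformization identifies $X$ with $\Gamma\backslash\HH$, where $\HH$ is the upper half plane and $\Gamma\cong\pi_1(X)$ is a subgroup of $\PSL_2(\R)$. The \emph{uniformizing representation}
$$
\rho_\lambda:\Gamma\to\SL_2(\R)
$$
is the lift of this inclusion with unipotent local monodromies (see Remark \ref{lift}). It is defined up to conjugation. As in \cite[\S4]{LS}, a variation of Hodge structure (VHS) is understood to be polarized; we allow any weight and any polarization. The purpose of this note is to give a simple proof of the following result.

\begin{thm}[{\cite[Theorem 1.1]{LS}}]\label{main}
The number $\lambda$ is one of Beauville's algebraic numbers if and only if the following conditions hold:
\begin{itemize}
\item[(i)] $\rho_\lambda$ takes values in $\SL_2(\sO_F)$ for a totally real number field $F\subset\R$;
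\item[(ii)] the $\Z$-local system $\Res_{F|\Q}\rho_\lambda$ underlies a VHS;
\item[(iii)] at some point of $X$, every element of $\sO_F$ acts on this VHS by an endomorphism of Hodge type $(0,0)$.
\end{itemize}
\end{thm}

The difficulty is to descend from $\sO_F$ to $\Z$. We do so by showing that every Galois conjugate of $\rho_\lambda$ is isomorphic to $\rho_\lambda$. Each conjugate has a period map $f:\HH\to\HH$, and we integrate over $X$ the pullback by $f$ of the hyperbolic area form. By Stokes' theorem the integral is a positive multiple of $4\pi$. By the Schwarz lemma it is at most the area of $X$, which is $4\pi$. So equality holds, and $f$ is a M\"obius transformation.

The proof in \cite{LS} constructs a family of abelian varieties with real multiplication, applies the Simpson correspondence \cite{Si}, and then studies periodic Higgs--de Rham flows and crystalline representations at inert primes. The closest earlier work is that of Viehweg and Zuo \cite[Theorem 0.2 and \S7]{VZ}, which offers a route in characteristic zero. They show that a non-isotrivial semistable family of abelian varieties over $\P^1$ with four singular fibers reaches the Arakelov bound, and so is isogenous to a product of a constant part and modular families of elliptic curves. That argument rests on the Deligne extension of the Hodge bundle and on the Simpson correspondence. Our integral, divided by $4\pi$, plays the role of the degree of the Hodge bundle in \cite{VZ} and in \cite[Proposition 3.2]{LS}. Working with the integral itself, we need no extension of bundles across the punctures, no Higgs bundles and no abelian varieties of higher dimension. We keep two inputs of \cite{LS}, namely Beauville's classification and Schmid's rigidity theorem, and we use the classical construction of elliptic modular surfaces.

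The tools have a history of their own. The integral is a Toledo invariant, and Lemma \ref{area} is an elementary case of the relation between such invariants and boundary rotation numbers \cite{BIW}. The use of the Schwarz lemma on Galois conjugates comes from the theory of modular embeddings; see Schmutz Schaller and Wolfart \cite{SW}, who prove that groups of signature $(0;2,2,2,t)$ with a modular embedding are arithmetic. We also mention that Baldi and Lam \cite{BL} have recently reproved Beauville's classification by finding the integral points of the Teichm\"uller component.

Section 2 contains the area computation. In Section 3 we apply it to variations of rank two, and we recall how integral traces produce a lattice. Theorem \ref{main} is proved in Section 4.

\section{Period maps and hyperbolic area}

The group $\Gamma$ is generated by parabolic elements $\gamma_1,\dots,\gamma_4$, the loops around the four punctures, subject only to $\gamma_1\gamma_2\gamma_3\gamma_4=1$. Let $\mu=y^{-2}dx\wedge dy$ be the area form on $\HH$, with coordinate $\tau=x+iy$. By Gauss--Bonnet, $\int_X\mu=4\pi$.

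\begin{definition}
A \emph{period map} for a representation $\rho:\Gamma\to\SL_2(\R)$ is a holomorphic map $f:\HH\to\HH$ such that $f(\gamma\tau)=\rho(\gamma)f(\tau)$ for all $\gamma\in\Gamma$. The form $f^*\mu$ then descends to $X$, and the \emph{area} of $f$ is $A(f)=\int_Xf^*\mu$.
\end{definition}

The Schwarz--Pick lemma says that
\begin{equation}\label{pick}
\frac{|f'(\tau)|}{\im f(\tau)}\leq\frac1{\im\tau},
\end{equation}
and that equality occurs only if $f\in\PSL_2(\R)$. The ratio $f^*\mu/\mu$ is the square of the ratio of the two sides. Hence
\begin{equation}\label{bound}
0\leq A(f)\leq4\pi,
\end{equation}
where $A(f)=0$ only if $f$ is constant, and $A(f)=4\pi$ only if $f\in\PSL_2(\R)$.

\begin{lemma}\label{area}
Let $f$ be a period map for $\rho$. Suppose that for each $j$ the matrix $\rho(\gamma_j)$ is a sign $\varepsilon_j=\pm1$ times a unipotent matrix. Then
$$
e^{iA(f)/2}=\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4.
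$$
\end{lemma}

\begin{proof}
The lines $\C\binom{f(\tau)}{1}\subset\C^2$ are permuted by $\Gamma$ through $\rho$, so they define a complex line bundle on $X$. This bundle is smoothly trivial, since $X$ has the homotopy type of a graph. Thus there is a smooth function $g:\HH\to\C^*$ such that $s=g\binom f1$ satisfies $s(\gamma\tau)=\rho(\gamma)s(\tau)$. Put
\begin{equation}\label{eta}
\eta=\frac{\det(ds,\bar s)}{\det(s,\bar s)}=\frac{dg}{g}+\frac{df}{2i\im f}.
\end{equation}
The first expression is unchanged when $s$ is replaced by $Ms$ with $M\in\SL_2(\R)$. In particular $\eta$ is a $1$-form on $X$. Writing $f=u+iv$, the second expression gives
$$
2i\,d\eta=\frac{du\wedge dv}{v^2}=f^*\mu.
$$

At the $j$-th puncture, choose the coordinate $\tau$ on $\HH$ so that $\gamma_j$ acts by $\tau\mapsto\tau\pm1$. For large $T$, the half plane $\im\tau>T$ projects onto a punctured disc, whose boundary $c_j$ is the image of the segment $[iT,iT+1]$. Removing the four punctured discs leaves a compact surface $X_T$. We orient the $c_j$ as its boundary. By Stokes' theorem,
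\begin{equation}\label{stokes}
\exp\Big(\frac i2\int_{X_T}f^*\mu\Big)=\prod_{j=1}^4\exp\Big(-\int_{c_j}\eta\Big).
\end{equation}

To evaluate the $j$-th factor, we may replace $(\rho,f,s)$ by $(M\rho M^{-1},Mf,Ms)$ with $M\in\SL_2(\R)$, since this does not change $\eta$. So we may assume that $\rho(\gamma_j)=\varepsilon_j\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$. The second coordinate $g$ of $s$ then satisfies $g(\tau+1)=\varepsilon_jg(\tau)$. This and \eqref{pick} give, respectively,
$$
\exp\Big(-\int_{c_j}\frac{dg}g\Big)=\varepsilon_j
\qquad\text{and}\qquad
\Big|\int_{c_j}\frac{df}{2i\im f}\Big|\leq\frac1{2T}.
$$
By \eqref{eta}, the $j$-th factor of \eqref{stokes} tends to $\varepsilon_j$ as $T\to\infty$. The left hand side tends to $e^{iA(f)/2}$.
\end{proof}

\begin{remark}\label{lift}
The lemma also shows that $\rho_\lambda$ exists. Lift the free generators $\gamma_1,\gamma_2,\gamma_3$ to unipotent matrices. The resulting lift of $\Gamma$ has the identity as a period map, of area $4\pi$, and so $\varepsilon_4=1$. Any other lift is a twist of this one by a character $\Gamma\to\{\pm1\}$. Such a twist does not affect (i)--(iii), so Theorem \ref{main} is independent of the choice of lift.
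\end{remark}

\begin{prop}\label{rigid}
Let $\rho:\Gamma\to\SL_2(\R)$ have a nonconstant period map $f$, and let all $\rho(\gamma_j)$ be unipotent. Then $\rho$ is conjugate to $\rho_\lambda$.
\end{prop}

\begin{proof}
Lemma \ref{area} gives $A(f)\in4\pi\Z$, and \eqref{bound} gives $0<A(f)\leq4\pi$. So $A(f)=4\pi$, and $f$ is the M\"obius transformation of some $M\in\SL_2(\R)$. Equivariance now reads $\rho(\gamma)=\pm M\rho_\lambda(\gamma)M^{-1}$. For the generators $\gamma_j$ the sign is $+$, because $\rho(\gamma_j)$ and $\rho_\lambda(\gamma_j)$ both have trace $2$.
\end{proof}

\section{Rank two variations and lattices}

We first restate Proposition \ref{rigid} in terms of Hodge theory.

\begin{prop}\label{vhs}
Let $\rho:\Gamma\to\SL_2(\R)$ underlie a real VHS on $X$, and let every $\rho(\gamma_j)$ be unipotent and different from the identity. Then $\rho$ is conjugate to $\rho_\lambda$ in $\GL_2(\R)$.
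\end{prop}

\begin{proof}
The Hodge types are $(p,q)$ and $(q,p)$ for some $p\geq q$. If $p=q$, the polarization is a definite invariant form, which the unipotent matrix $\rho(\gamma_1)\neq1$ cannot preserve. So $p>q$, and $Fil^p$ is a holomorphic line subbundle which is nowhere equal to its complex conjugate. Its pullback to $\HH$ is therefore spanned by $\binom f1$ for a $\rho$-equivariant holomorphic map $f:\HH\to\C-\R$. After conjugating $\rho$ by $\mathrm{diag}(1,-1)$ if necessary, $f$ maps to $\HH$. It is nonconstant because $\rho(\gamma_1)$ fixes no point of $\HH$. Now apply Proposition \ref{rigid}.
\end{proof}

The next lemma is standard, and we include its short proof.

\begin{lemma}\label{lattice}
If $\tr\rho_\lambda(\gamma)\in\Z$ for all $\gamma\in\Gamma$, then $\rho_\lambda$ is conjugate in $\SL_2(\R)$ to a representation into $\SL_2(\Z)$.
\end{lemma}

\begin{proof}
We write $\gamma$ for $\rho_\lambda(\gamma)$. After conjugation, $\gamma_1=\left(\begin{smallmatrix}1&\pm1\\0&1\end{smallmatrix}\right)$. Put $e=\binom10$. For every $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in $\Gamma$ we have
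$$
\det(e,\gamma e)=c=\pm\big(\tr(\gamma_1\gamma)-\tr\gamma\big)\in\Z.
$$
Since $\det(\gamma e,\delta e)=\det(e,\gamma^{-1}\delta e)$, the form $\det$ is integral on the subgroup $\Lambda\subset\R^2$ generated by the orbit $\Gamma e$. As $\Gamma$ has finite covolume, it does not fix $\infty$, so $\Lambda$ contains a vector $e'$ independent of $e$. The automorphism $w\mapsto(\det(e,w),\det(e',w))$ of $\R^2$ carries $\Lambda$ into $\Z^2$. Thus $\Lambda$ is a $\Gamma$-stable lattice. A positively oriented basis of $\Lambda$, rescaled to have determinant one, gives the required conjugation.
\end{proof}

\section{Proof of the main theorem}

Suppose first that $\lambda$ is one of Beauville's algebraic numbers, and take a semistable family of elliptic curves with singular fibers exactly over $0,1,\lambda,\infty$. The first cohomology of its smooth fibers is a $\Z$-VHS of weight one on $X$, with monodromy $\rho:\Gamma\to\SL_2(\Z)$. By the Picard--Lefschetz formula, each $\rho(\gamma_j)$ is unipotent and different from the identity. By Proposition \ref{vhs}, $\rho_\lambda$ is conjugate to $\rho$ in $\GL_2(\R)$. Reversing a basis vector of the cohomology if necessary, we may take the conjugation in $\SL_2(\R)$. So (i)--(iii) hold with $F=\Q$.

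For the converse, assume (i)--(iii).

\begin{claim}\label{traces}
All traces of $\rho_\lambda$ lie in $\Z$.
\end{claim}

\begin{proof}
Let $\V=\Res_{F|\Q}\rho_\lambda$. Since $F$ is totally real,
$$
\V\otimes_\Z\R=\bigoplus_{\sigma:F\to\R}\V_\sigma,
$$
where $\V_\sigma$ is the local subsystem on which each $a\in\sO_F$ acts by $\sigma(a)$. It has rank two and monodromy $\sigma\circ\rho_\lambda$.

Schmid's rigidity theorem \cite[Corollary 7.23]{Sc} states that a flat section of a polarized $\Z$-VHS on a smooth connected quasi-projective variety, if it is of type $(0,0)$ at one point, is of type $(0,0)$ at every point. We apply it to the elements of $\sO_F$, which are flat sections of $\End(\V)$. By (iii), they preserve the Hodge decomposition everywhere. Hence each common eigenspace $\V_\sigma$ is a real sub-VHS, polarized by restriction.

The matrices $\sigma(\rho_\lambda(\gamma_j))$ are again unipotent and different from the identity. By Proposition \ref{vhs}, $\sigma\circ\rho_\lambda$ is conjugate to $\rho_\lambda$. So each trace $t\in\sO_F$ of $\rho_\lambda$ satisfies $\sigma(t)=t$ for all $\sigma$, and therefore $t\in\sO_F\cap\Q=\Z$.
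\end{proof}

By Claim \ref{traces} and Lemma \ref{lattice}, we may assume that $\rho_\lambda(\Gamma)\subset\SL_2(\Z)$. This subgroup has finite index, since $X$ has finite area. It does not contain $-1$, and it acts freely on $\HH$. For any such subgroup, the curves $\C/(\Z\tau+\Z)$ descend to a smooth family over the quotient of $\HH$. This family extends to an elliptic surface over the compactified curve, the elliptic modular surface. Its fiber at a cusp whose stabilizer is generated by a unipotent matrix is of type $I_b$ with $b\geq1$ \cite[\S4]{Sh}. Our four cusps are of this kind, their stabilizers being generated by the $\rho_\lambda(\gamma_j)$. We obtain a semistable family of elliptic curves over $\P^1$ with singular fibers exactly over $0,1,\lambda,\infty$. By Beauville's classification, $\lambda$ is one of the numbers described in \eqref{list}. This proves Theorem \ref{main}. \qed

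\begin{remark}
It is the trace field, rather than $F$, that is forced to be $\Q$. Indeed, once (i)--(iii) hold for $\Q$, they hold for every totally real $F$, by tensoring with $\sO_F$.
\end{remark}

\begin{remark}
Condition (iii) can be dropped if Schmid's theorem is replaced by that of Deligne \cite[Proposition 1.13]{De}: on a smooth quasi-projective variety, each irreducible summand of the local system of a polarized complex VHS itself underlies a polarized complex VHS. This applies to $\V_\sigma\otimes\C$, which is irreducible because $\rho_\lambda(\Gamma)$ spans $M_2(F)$. By Schur's lemma its polarization is a real multiple of the Hermitian form $i\det(w,\bar w)$. This form is indefinite and vanishes on real vectors. So the smallest nonzero step of the Hodge filtration is a holomorphic line subbundle which is nowhere real, and this is all that the proof of Proposition \ref{vhs} requires.
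\end{remark}

\end{document}
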